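\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\CC{{\mathbb C}}
\def\PM{{\mathcal{PM}}}
\def\cP{{\mathcal P}}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\mm{{\mathfrak m}}
\def\one{{\mathbf 1}}
\def\dbar{\bar\partial}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Pseudomeromorphic currents and proper maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a current on a singular subvariety of a complex manifold is
pseudomeromorphic if and only if it is pseudomeromorphic as a current on the
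manifold, removing the extension hypothesis from a theorem of Andersson. We
determine the direct images of pseudomeromorphic currents under an arbitrary
proper map of reduced complex spaces. Both results follow from a lifting
theorem for homomorphisms from coherent sheaves to currents. An example shows
that properness is needed.
\end{abstract}

\maketitle

\section{Introduction}

An elementary current on an open subset of $\CC^N$ is a current
$$
\theta\wedge\Big[\frac1{t_1^{m_1}}\Big]\cdots\Big[\frac1{t_k^{m_k}}\Big]
\dbar\Big[\frac1{t_{k+1}^{m_{k+1}}}\Big]\wedge\cdots\wedge
\dbar\Big[\frac1{t_r^{m_r}}\Big],
$$
where the $t_j$ are coordinates, the brackets are principal values and $\theta$
is a smooth form with compact support. A current on a reduced complex space $X$
of pure dimension is pseudomeromorphic if it is locally a finite sum of direct
images of elementary currents under compositions of modifications, projections
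$U\times Z\rightarrow U$ and open inclusions. These currents form a sheaf
$\PM_X$. It was introduced by Andersson and Wulcan \cite{AW1}, and given its
present definition by Andersson and Samuelsson \cite{AS}, who used it to prove
a Dolbeault--Grothendieck lemma on singular spaces.

A current on $X$ is by definition a current on an ambient manifold which
vanishes on certain test forms. So there are two natural meanings for the word
pseudomeromorphic: the intrinsic one above, and the one inherited from the
ambient manifold. Let $i:X\rightarrow Y$ be a closed embedding in a manifold.
Andersson proves in Theorem 1.1 \cite{A} that $i_*\nu$ is pseudomeromorphic
whenever $\nu$ is. He proves the converse when $i_*\nu$ is the standard
extension of its restriction to the complement of the singular locus; that is,
when $\one_{X_{\rm sing}}i_*\nu=0$ in the notation of Section \ref{Secpre}. The
result is recorded as a partial converse at the end of Section 2 of \cite{AW2},
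and to our knowledge the general case has remained open. The hypothesis
excludes all residues concentrated on the singular locus. We show that it can
be removed.

\begin{Theorem}(Theorem \ref{TheoremEmb}) Suppose that $i:X\rightarrow Y$ is a
closed embedding of reduced complex spaces of pure dimension and $\nu$ is a
current on $X$. Then $\nu$ is pseudomeromorphic if and only if $i_*\nu$ is
pseudomeromorphic.
\end{Theorem}

Andersson and Wulcan show in Section 2 of \cite{AW2} that direct images under
holomorphic maps to manifolds preserve pseudomeromorphic currents with compact
support, and Andersson shows in Proposition 1.2 \cite{A} that the direct image
under a modification is surjective. We allow singular targets, and we find the
image for every proper map.

\begin{Theorem}(Theorem \ref{TheoremIm}) Suppose that $f:X\rightarrow Y$ is a
proper holomorphic map of reduced complex spaces of pure dimension. Then
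$f_*\PM(X)$ is the set of all $\mu\in\PM(Y)$ such that $\mu\wedge\omega=0$ for
every local holomorphic form $\omega$ on $Y$ with $f^*\omega=0$. In particular,
$f_*\PM(X)=\PM(Y)$ if $f$ is surjective.
\end{Theorem}

We deduce that arbitrary holomorphic maps may be used in the definition of
$\PM_X$ (Corollary \ref{CorPush}), and that the pseudomeromorphic currents of
top holomorphic degree represent the dualizing complex of $X$ (Corollary
\ref{CorDual}).

These results come from the following lifting theorem. For a manifold $M$ of
dimension $n$, let $\cP_M$ be the $\cO_M$-module of pseudomeromorphic currents
of bidegree $(n,*)$.

\begin{Theorem}(Theorem \ref{TheoremLift}) Suppose that $f:X\rightarrow Y$ is a
proper holomorphic map of complex manifolds, $\cF$ and $\cG$ are coherent
sheaves on $Y$ and $X$, and $\alpha:\cF\rightarrow f_*\cG$ is injective. Then
for every homomorphism $\mu:\cF\rightarrow\cP_Y$ there exists a homomorphism
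$\nu:\cG\rightarrow\cP_X$ such that $\mu(s)=f_*(\nu(\alpha(s)))$ for all local
sections $s$ of $\cF$.
\end{Theorem}

This is a counterpart for residue currents of the division theorem of Malgrange
\cite{M} and of the dual form of Glaeser's theorem on composite functions
\cite{Gl}. We take from the work of Bierstone and Milman \cite{BM1} on those
problems the idea of applying Chevalley's lemma at a general point of a fiber
power of $f$. To use it on currents we need holomorphic families of points in
the fibers of $f$, and we obtain these from Hironaka's flattening theorem
\cite{H}. The families exist only locally on a blow up, so the errors which we
commit need not be supported on smaller analytic subsets of $Y$. For this
reason our induction is not on the dimension of the support. It is on the
dimension of a manifold $S$ with an arbitrary holomorphic map to $Y$, and we
work with currents on the graph of this map.

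In Section \ref{Secex} we use the construction of Osgood \cite{O} and
Gabri\`elov \cite{Ga} to show that without properness the lifting can fail,
even for a current supported at one point of the image.

\section{Preliminaries on pseudomeromorphic currents}\label{Secpre}

All complex spaces are second countable. Suppose that $X$ is reduced and
embedded in a manifold $Y$ by $i$. The smooth forms on $X$ are those on $Y$
modulo the forms whose pull back to $X_{\rm reg}$ is zero. The map $i_*$
identifies the currents on $X$ with the currents on $Y$ which vanish on the
latter forms. Smooth forms can be pulled back by any holomorphic map $g$ of
reduced spaces \cite{BH}, so $g_*\mu$ is defined when $g$ is proper on the
support of $\mu$. We use resolution of singularities of complex spaces
\cite{BM2} without further comment.

Fix a smooth function $\chi$ on $\mathbb R$ which is $0$ near $0$ and $1$ near
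$\infty$. The following facts are in Sections 2 and 3 of \cite{AW2}.

\begin{Proposition}\label{facts} Suppose that $X$ is reduced of pure dimension
and $\mu\in\PM(X)$.
\begin{enumerate}
\item[1.] Pseudomeromorphic currents are preserved by multiplication by smooth
forms, by $\dbar$, by tensor products and by taking components of a given
bidegree.
\item[2.] If $g:X\rightarrow Y$ is a modification, or if $Y$ is a manifold and
$g$ is a holomorphic map which is proper on the support of $\mu$, then
$g_*\mu\in\PM(Y)$.
\item[3.] If a holomorphic function $h$ vanishes on the support of $\mu$, then
$\bar h\mu=0$ and $d\bar h\wedge\mu=0$.
\item[4.] If $V$ is the zero set of a tuple $h$ of holomorphic functions, then
$$
\one_{X\setminus V}\mu=\lim_{\epsilon\rightarrow0}\chi(|h|^2/\epsilon)\mu
$$
exists, is pseudomeromorphic and depends only on $V$ and $\mu$. If $h$ is a
single function, then
$[1/h]\mu=\lim_{\epsilon\rightarrow0}\chi(|h|^2/\epsilon)\mu/h$ exists and is
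pseudomeromorphic.
\item[5.] Suppose that $X$ is a manifold. Then the Lie derivative of $\mu$
along a holomorphic vector field is pseudomeromorphic. If
$\mu=\sum\mu_I\wedge dz_I$ in local coordinates, where the $\mu_I$ have
bidegree $(0,*)$, then the $\mu_I$ are pseudomeromorphic.
\end{enumerate}
\end{Proposition}

One sets $\one_V\mu=\mu-\one_{X\setminus V}\mu$, which is supported on $V$, and
$$
\dbar[1/h]\wedge\mu=\dbar([1/h]\mu)-[1/h]\dbar\mu.
$$
These operations, and those of 4, are local and commute with multiplication by
holomorphic functions. The limit formulas show that
$\one_{X\setminus V}\mu=0$ if $\mu$ is supported on $V$. They also show that if
$X=\CC\times X'$, $h$ is the coordinate of $\CC$ and $\mu=1\otimes\mu'$, then
$\dbar[1/h]\wedge\mu$ is the tensor product of $\dbar[1/h]$ and $\mu'$.

Suppose that $M$ is a manifold and $\cE$ is a coherent sheaf on $M$. A
homomorphism $u:\cE\rightarrow\cP_M$ will always be $\cO_M$-linear. Its support
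is the complement of the largest open set on which it vanishes. Applying
$\one_V$, $[1/h]$ or multiplication by a smooth function to the values of $u$
gives a new homomorphism. In particular we can use partitions of unity.

Suppose that $g:M\rightarrow M'$ is a holomorphic map of manifolds, $\cE'$ is
coherent on $M'$, and $u:g^*\cE'\rightarrow\cP_M$ is a homomorphism such that
$g$ is proper on its support. The currents of top holomorphic degree are those
which act on test forms of bidegree $(0,*)$, so we have a homomorphism
$$
g_*u:\cE'\rightarrow\cP_{M'},\qquad s\mapsto g_*(u(g^*s)).
$$

\section{Currents along a graph}\label{Secgraph}

Suppose that $\gamma:S\rightarrow Y$ is a holomorphic map. We write
$\Gamma_\gamma\subset S\times Y$ for its graph and $\cI_\gamma$ for the ideal
sheaf of the graph. The projections of a product of two spaces onto the first
and second factors will be denoted by $p$ and $q$.

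\begin{Lemma}\label{Lemmagraph} Suppose that $\gamma:S\rightarrow Y$ is a
holomorphic map of manifolds and $\cE$ is a coherent sheaf on $S\times Y$ which
is annihilated by a power of $\cI_\gamma$. Then $u\mapsto(s\mapsto p_*(u(s)))$
is a bijection
$$
{\rm Hom}(\cE,\cP_{S\times Y})\rightarrow{\rm Hom}(p_*\cE,\cP_S).
$$
It preserves supports, when $\Gamma_\gamma$ is identified with $S$.
\end{Lemma}

\begin{proof} The statement is local on $S$. Let $y$ be coordinates on $Y$, and
use $z=y-\gamma(t)$ as fiber coordinates over $t\in S$. Choose $m$ such that
all $z_j^m$ annihilate $\cE$. By Taylor's formula, a smooth form $\xi$ of
bidegree $(0,*)$ has near $\Gamma_\gamma$ an expansion
$$
\xi\equiv\sum_\beta z^\beta p^*\xi_\beta
\quad\mbox{modulo the }z_j^m,\ \bar z_j,\ d\bar z_j,
$$
where $0\le\beta_j<m$ and $\xi_\beta$ is the pull back to $z=0$ of
$\partial_z^\beta\xi/\beta!$. If $u:\cE\rightarrow\cP_{S\times Y}$ is a
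homomorphism and $T$ is its image, then 3 of Proposition \ref{facts} gives
\begin{equation}\label{eq1}
\langle u(s),\xi\rangle=\sum_\beta\langle T(z^\beta s),\xi_\beta\rangle.
\end{equation}
Thus $T$ determines $u$.

Conversely, given $T$, define $u(s)$ by (\ref{eq1}). This is a sum of
holomorphic derivatives of direct images of the currents $T(z^\beta s)$ under
the embedding of $S$ as the graph, so it is a section of $\cP_{S\times Y}$. If
$g$ is holomorphic, then
$(g\xi)_\beta=\sum_{\beta'+\beta''=\beta}g_{\beta'}\xi_{\beta''}$ and
$gs=\sum g_{\beta'}z^{\beta'}s$. Hence $u(gs)=gu(s)$. Taking $\xi$ to be pulled
back from $S$ shows that $p_*(u(s))=T(s)$. The assertion about supports holds
since the bijection commutes with restriction to open subsets of $S$.
\end{proof}

\begin{Lemma}\label{Lemmacover} Suppose that $M$ is an open subset of $\CC^N$,
$Z\subset M$ is an irreducible closed analytic subset of dimension $k$, $\cE$
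is coherent on $M$ and $u:\cE\rightarrow\cP_M$ has compact support in $Z$. Let
$\gamma:S\rightarrow Z$ be a proper surjective holomorphic map from a connected
manifold of dimension $k$, and let $\rho:M\rightarrow\CC^k$ be a holomorphic
map such that $\rho\gamma$ is a local biholomorphism at some point. Then there
exists a homomorphism $\tilde u:q^*\cE\rightarrow\cP_{S\times M}$ with compact
support in $\Gamma_\gamma$ such that
\begin{enumerate}
\item[1.] $u-q_*\tilde u$ is supported on a closed analytic subset of $Z$ of
dimension less than $k$, and
\item[2.] $\tilde u$ is annihilated by the components of
$\varphi(t,x)=\rho(x)-\rho(\gamma(t))$, and by the pull back of every ideal
which annihilates $u$.
\end{enumerate}
\end{Lemma}

\begin{proof} Let $A$ be the union of $Z_{\rm sing}$ and the image by $\gamma$
of the critical set of $\rho\gamma$. By Remmert's proper mapping theorem, $A$
is a closed analytic set of dimension less than $k$. Over the connected
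manifold $Z\setminus A$ the map $\gamma$ is a covering of some finite degree
$\delta$, and the restriction of $\rho$ to $Z\setminus A$ is a local
biholomorphism.

For a local section $w$ of $\cP_M$ which is supported on $Z$, set
$$
L(w)=\one_{S\times(M\setminus A)}\one_{\Gamma_\gamma}
\Big(d\varphi_1\wedge\cdots\wedge d\varphi_k\wedge
\dbar\Big[\frac1{\varphi_1}\Big]\wedge\cdots\wedge
\dbar\Big[\frac1{\varphi_k}\Big]\wedge(1\otimes w)\Big),
$$
where the operations are performed from right to left. Then $L(w)$ is a section
of $\cP_{S\times M}$, which is supported on the part of $\Gamma_\gamma$ over
the support of $w$, and $L$ is $\cO_M$-linear.

Near a point of $\Gamma_\gamma$ over $Z\setminus A$, the functions
$(\varphi,x)$ are coordinates on $S\times M$, and $\Gamma_\gamma$ is the set
where $\varphi=0$ and $x\in Z$. The current $1\otimes w$ is the pull back of
$w$ by $q$, so it is independent of $\varphi$ in these coordinates. Thus $L(w)$
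is there the tensor product of $w$ with $c$ times the Dirac current at
$\varphi=0$, where $c=\pm(2\pi i)^k$ depends only on $k$. It follows that
$q_*L(w)=c\delta w$ outside of $A$. It also follows that $\varphi_jL(w)$
vanishes outside of $S\times A$, and hence everywhere, because of the operator
$\one_{S\times(M\setminus A)}$. We define
$\tilde u(q^*s)=(c\delta)^{-1}L(u(s))$. Its support is compact since $\gamma$
is proper.
\end{proof}

For the remainder of this section, $Y$ is an open subset of some $\CC^N$ and
$\cF$ is a coherent sheaf on $Y$.

\begin{Definition} A datum of dimension $k$ is a triple $(S,\gamma,u)$, where
$S$ is a manifold of dimension $k$, $\gamma:S\rightarrow Y$ is holomorphic and
$u:q^*\cF\rightarrow\cP_{S\times Y}$ is a homomorphism with compact support in
$\Gamma_\gamma$. Its image is $q_*u:\cF\rightarrow\cP_Y$. It has order at most
$m$ if $\cI_\gamma^mu=0$. We denote by $D_k$ the group of finite sums of images
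of data of dimension at most $k$, and set $D_{-1}=0$.
\end{Definition}

The map $\gamma$ is not assumed to be proper. Every datum has finite order,
since a current has finite order near a compact set.

\begin{Proposition}\label{Propdata} Suppose that $(S,\gamma,u)$ is a datum of
dimension $k$ and order at most $m$, and that $S$ is a connected open subset of
$\CC^k$.
\begin{enumerate}
\item[1.] If the support of $u$ lies over a proper closed analytic subset of
$S$, then $q_*u\in D_{k-1}$.
\item[2.] If $\pi:S'\rightarrow S$ is a proper surjective holomorphic map from
a connected manifold of dimension $k$, then there exists a datum
$(S',\gamma\pi,u')$ of order at most $m$ such that $q_*u-q_*u'\in D_{k-1}$.
\end{enumerate}
\end{Proposition}

\begin{proof} Let $M=S\times Y$. In case 1, $u$ is supported on a closed
analytic subset $Z$ of $\Gamma_\gamma$ of dimension $l<k$, and we use induction
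on $l$. Finitely many irreducible components $Z_j$ of $Z$ meet the support of
$u$. Using the operators $\one_{Z_j}$, we may assume that $Z$ is irreducible.
Apply Lemma \ref{Lemmacover} to a resolution $\tilde Z\rightarrow Z$, taking
for $\rho$ a suitable set of $l$ coordinates of $M$. The direct image of
$\tilde u$ by the projection $\tilde Z\times M\rightarrow\tilde Z\times Y$
gives a datum of dimension $l$. Its image differs from $q_*u$ by the image of a
datum on $(S,\gamma)$ which is supported on an analytic set of dimension less
than $l$. This proves 1.

For 2, apply Lemma \ref{Lemmacover} to $Z=\Gamma_\gamma$, the map
$(\pi,\gamma\pi):S'\rightarrow Z$ and the projection $\rho:M\rightarrow S$. Let
$u'$ be the direct image of $\tilde u$ by
$S'\times S\times Y\rightarrow S'\times Y$. By part 1 we have
$q_*u-q_*u'\in D_{k-1}$. The homomorphism $\tilde u$ is annihilated by
$\cI_\gamma^m$ and by the components of $t-\pi(t')$, where
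$(t',t)\in S'\times S$. Modulo these components, the pull backs of $\cI_\gamma$
and $\cI_{\gamma\pi}$ are equal. Thus $\cI_{\gamma\pi}^mu'=0$.
\end{proof}

\section{Jets along the fibers of a proper map}\label{Secjets}

In this section $f:X\rightarrow Y$ is a proper holomorphic map of manifolds,
$\cF$ and $\cG$ are coherent sheaves on $Y$ and $X$, and
$\alpha:\cF\rightarrow f_*\cG$ is injective. We fix an integer $m\ge1$.

\begin{Definition} Suppose that $y\in Y$, $x_1,\ldots,x_r\in f^{-1}(y)$ with
$r\ge0$, and $n\ge m$. We say that $(x_1,\ldots,x_r)$ is $n$-sufficient over
$y$ if every $s\in\cF_y$ such that $\alpha(s)_{x_j}\in\mm_{x_j}^n\cG_{x_j}$ for
all $j$ belongs to $\mm_y^m\cF_y$.
\end{Definition}

The next statement is a form of Chevalley's lemma.

\begin{Lemma}\label{LemmaChev} For every $y\in Y$ there exist $n$ and a tuple
which is $n$-sufficient over $y$.
\end{Lemma}

\begin{proof} By Grauert's coherence and comparison theorems (\cite{Gr}, or
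Chapter III of \cite{BS}), $f_*\cG$ is coherent and the submodules
$f_*(\mm_y^l\cG)_y$ define the $\mm_y$-adic topology of $(f_*\cG)_y$. By the
Artin--Rees lemma, there is thus an $l\ge m$ such that $s\in\mm_y^m\cF_y$
whenever $\alpha(s)_x\in\mm_y^l\cG_x$ for all $x\in f^{-1}(y)$.

Let $V_{x,n}$ be the subspace of $\cF_y/\mm_y^l\cF_y$ defined by the condition
$\alpha(s)_x\in\mm_y^l\cG_x+\mm_x^n\cG_x$. By Krull's intersection theorem, the
intersection of all the $V_{x,n}$ lies in $\mm_y^m\cF_y/\mm_y^l\cF_y$. Since
$\cF_y/\mm_y^l\cF_y$ has finite dimension, finitely many of the $V_{x,n}$ have
the same intersection, and we may take them with a common $n\ge m$.
\end{proof}

If $\gamma:S\rightarrow Y$ is a holomorphic map from a complex space, then
$$
J^n_\gamma\cF=p_*(q^*\cF/\cI_\gamma^nq^*\cF)
$$
is a coherent sheaf on $S$, whose fiber at $t$ is
$\cF_{\gamma(t)}/\mm_{\gamma(t)}^n\cF_{\gamma(t)}$. Suppose that
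$\sigma_1,\ldots,\sigma_r:S\rightarrow X$ satisfy $f\sigma_j=\gamma$. Set
\begin{equation}\label{eq2}
\cA=J^n_\gamma\cF,\qquad\cB=\bigoplus_jJ^n_{\sigma_j}\cG,\qquad
\cC=J^m_\gamma\cF.
\end{equation}
Then $\alpha$ induces a homomorphism $a:\cA\rightarrow\cB$, and we have the
quotient map $c:\cA\rightarrow\cC$. The tuple $(\sigma_j(t))$ is $n$-sufficient
if and only if the maps of fibers satisfy $\ker a(t)\subset\ker c(t)$.

\begin{Proposition}\label{Propsections} Suppose that $S$ is a connected
manifold of dimension $k$ and $\gamma:S\rightarrow Y$ is holomorphic. Then
there exist $n$, $r$ and a modification $\pi:S_1\rightarrow S$ by a connected
manifold with the following property. Every point of $S_1$ has a coordinate
ball $V$ around it, a proper surjective map $\lambda:S_2\rightarrow V$ from a
connected manifold of dimension $k$, and holomorphic maps
$\sigma_1,\ldots,\sigma_r:S_2\rightarrow X$ such that
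$f\sigma_j=\gamma\pi\lambda$ and $(\sigma_j(t))$ is $n$-sufficient for all $t$
in a dense open subset of $S_2$.
\end{Proposition}

\begin{proof} For $k=0$ this is Lemma \ref{LemmaChev}, so assume that $k\ge1$.
The reduced space
$$
P_r=\{(t,x_1,\ldots,x_r)\in S\times X^r\mid f(x_j)=\gamma(t)\mbox{ for all }j\}
$$
is proper over $S$. Form the sheaves (\ref{eq2}) on $P_r$. The set $C_{r,n}$ of
points where the tuple is $n$-sufficient is the set where $a$ and
$(a,c):\cA\rightarrow\cB\oplus\cC$ have the same rank on fibers. These ranks
are determined by the fiber dimensions of $\cB$, $\cC$ and the two cokernels.
The set where the fiber dimension of a coherent sheaf is at least a given
number is closed and analytic. Thus $C_{r,n}$ is a countable union of sets
$W\setminus A$, where $W\subset P_r$ is an irreducible closed analytic subset
and $A$ is a proper closed analytic subset of $W$.

By Lemma \ref{LemmaChev}, the images of all these $W$, as $r$ and $n$ vary,
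cover $S$. They are countably many closed analytic sets. By Baire's theorem one
of the $W$ maps onto $S$. We fix this $W$, along with $A$, $r$ and $n$. Let
$e=\dim W-k$.

Hironaka's flattening theorem \cite{H} states that a proper map to a reduced
complex space has a flat strict transform under some modification of the base.
Applying it to $W\rightarrow S$ and resolving the singularities of the base, we
obtain a modification $\pi:S_1\rightarrow S$ by a manifold such that the fibers
of the strict transform $W_1\rightarrow S_1$ have dimension $e$. The space
$W_1$ is irreducible of dimension $k+e$ and maps onto $S_1$. The preimage $A_1$
of $A$ in $W_1$ has dimension less than $k+e$.

Let $t_0\in S_1$, and let $w\in W_1$ lie over $t_0$. By prime avoidance, we can
choose successively $h_1,\ldots,h_e$ in the maximal ideal of $\cO_{W_1,w}$
whose common zero set $H$ meets the germ of the fiber only in $w$, and meets
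$A_1$ in dimension less than $k$. Then $H$ has a representative which is finite
over a ball $V$ around $t_0$, and all of its components have dimension $k$. Let
$S_2$ be a resolution of one of these components. It maps properly onto $V$,
and its image in $W_1$ is not contained in $A_1$. The maps $\sigma_j$ are given
by $S_2\rightarrow W_1\rightarrow P_r$.
\end{proof}

\section{The lifting theorem}\label{Seclift}

\begin{Theorem}\label{TheoremLift} Suppose that $f:X\rightarrow Y$ is a proper
holomorphic map of complex manifolds, $\cF$ and $\cG$ are coherent sheaves on
$Y$ and $X$, and $\alpha:\cF\rightarrow f_*\cG$ is injective. Then for every
homomorphism $\mu:\cF\rightarrow\cP_Y$ there exists a homomorphism
$\nu:\cG\rightarrow\cP_X$ such that $\mu(s)=f_*(\nu(\alpha(s)))$ for all local
sections $s$ of $\cF$.
\end{Theorem}

\begin{proof} Say that $\mu$ lifts if there is such a $\nu$ with compact
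support. The homomorphisms which lift form a group. Using a partition of unity
subordinate to a locally finite cover of $Y$ by charts, it is enough to show
that $\mu$ lifts when $Y$ is open in $\CC^N$ and $\mu$ has compact support. In
this case $\mu\in D_N$, since the direct image of $\mu$ by the diagonal
embedding gives a datum on $(Y,{\rm id})$ whose image is $\mu$.

We prove that all elements of $D_k$ lift, by induction on $k$. This is clear
for $k=-1$. Assume that it holds for $k-1$, and let $(S,\gamma,u)$ be a datum
of dimension $k$ and order at most $m$. By a partition of unity we may assume
that $S$ is a ball.

Apply Proposition \ref{Propsections} with this $m$. By 2 of Proposition
\ref{Propdata}, we can replace our datum, modulo $D_{k-1}$, with a datum on
$S_1$. We write this as a finite sum of data on the balls $V$, and replace each
of these in the same way with a datum on the corresponding $S_2$. The order
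remains at most $m$. Thus we may assume that there are maps
$\sigma_1,\ldots,\sigma_r:S\rightarrow X$ with $f\sigma_j=\gamma$, such that
$(\sigma_j(t))$ is $n$-sufficient on a dense open subset of $S$.

Consider $a:\cA\rightarrow\cB$ and $c:\cA\rightarrow\cC$ as in (\ref{eq2}).
Outside of a nowhere dense analytic set, the sheaves $\cA$, $\cB$, $\cC$ and
${\rm coker}\,a$ are locally free, so that $\ker a$ is a subbundle of $\cA$
with fibers $\ker a(t)$. Hence the coherent sheaf $c(\ker a)$ vanishes on a
dense open set, and is a torsion sheaf. Let $t\in S$. After tensoring with the
quotient field of $\cO_{S,t}$, the map $c$ factors through $a$. Clearing
denominators, and then multiplying by a nonzero element which annihilates the
torsion of $\cC_t$, we obtain on a ball around $t$ a nonzero holomorphic
function $h$ and a homomorphism $b:\cB\rightarrow\cC$ such that
\begin{equation}\label{eq3}
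b\circ a=hc.
\end{equation}
By another partition of unity, we may assume that $S$ is such a ball.

Since $\cI_\gamma^mu=0$, Lemma \ref{Lemmagraph} associates to $u$ a
homomorphism $T:\cC\rightarrow\cP_S$ with compact support. Let
$$
T'=[1/h](T\circ b):\cB\rightarrow\cP_S.
$$
By (\ref{eq3}), the homomorphism $T\circ c-T'\circ a$ is supported on
$\{h=0\}$. By Lemma \ref{Lemmagraph}, the components of $T'$ come from
homomorphisms
$$
v_j:q^*\cG/\cI_{\sigma_j}^nq^*\cG\rightarrow\cP_{S\times X}
$$
with compact support. Define $\nu=\sum_jq_*v_j:\cG\rightarrow\cP_X$, and define
$u_1:q^*\cF\rightarrow\cP_{S\times Y}$ by
$$
u_1(q^*s)=\sum_j({\rm id}\times f)_*\big(v_j(q^*\alpha(s))\big).
$$
Then $(q_*u_1)(s)=f_*(\nu(\alpha(s)))$, so $q_*u_1$ lifts.

The pull back of $\cI_\gamma$ by ${\rm id}\times f$ is contained in
$\cI_{\sigma_j}$, so $\cI_\gamma^nu_1=0$. Under the bijection of Lemma
\ref{Lemmagraph} for the sheaf $q^*\cF/\cI_\gamma^nq^*\cF$, the homomorphism
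$u_1$ corresponds to $T'\circ a$, and $u$ corresponds to $T\circ c$. Thus
$(S,\gamma,u-u_1)$ is a datum whose support lies over $\{h=0\}$. Its image is
in $D_{k-1}$ by 1 of Proposition \ref{Propdata}, so it lifts. Therefore $q_*u$
lifts.
\end{proof}

\section{Direct images on singular spaces}\label{Secsing}

All spaces in this section are reduced and of pure dimension.

\begin{Lemma}\label{Lemmaforms} Suppose that $f:X\rightarrow Y$ is a proper
holomorphic map to a manifold and $\mu\in\PM(Y)$. Suppose that
$\mu\wedge\omega=0$ for every local holomorphic form $\omega$ with
$f^*\omega=0$. Then $\mu\in f_*\PM(X)$.
\end{Lemma}

\begin{proof} A form on $X$ is zero if and only if its pull back to a
resolution is zero. So by 2 of Proposition \ref{facts} we may replace $X$ with
a resolution. We may also assume that $\mu$ has bidegree $(\dim Y-d,*)$ for
some $d$. Let $\cF$ be the image of $\Omega^d_Y\rightarrow f_*\Omega^d_X$,
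which is coherent. By assumption, $\omega\mapsto\mu\wedge\omega$ defines a
homomorphism $\cF\rightarrow\cP_Y$. Theorem \ref{TheoremLift} lifts it to a
homomorphism $\Omega^d_X\rightarrow\cP_X$. This has the form
$\eta\mapsto\nu\wedge\eta$ for a unique current $\nu$ of bidegree
$(\dim X-d,*)$, and $\nu$ is pseudomeromorphic by 5 of Proposition \ref{facts}.
For every local holomorphic $d$-form $\omega$ we have
$$
(f_*\nu)\wedge\omega=f_*(\nu\wedge f^*\omega)=\mu\wedge\omega.
$$
Thus $f_*\nu=\mu$.
\end{proof}

\begin{Theorem}\label{TheoremEmb} Suppose that $i:X\rightarrow Y$ is a closed
embedding and $\nu$ is a current on $X$. Then $\nu$ is pseudomeromorphic if and
only if $i_*\nu$ is pseudomeromorphic.
\end{Theorem}

\begin{proof} First suppose that $Y$ is a manifold. If $\nu$ is
pseudomeromorphic then so is $i_*\nu$, by 2 of Proposition \ref{facts}. Suppose
that $i_*\nu$ is pseudomeromorphic. If $i^*\omega=0$, then
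$(i_*\nu)\wedge\omega=i_*(\nu\wedge i^*\omega)=0$. By Lemma \ref{Lemmaforms},
$i_*\nu=i_*\nu'$ for some $\nu'\in\PM(X)$. Since $i_*$ is injective,
$\nu=\nu'$.

In general the statement is local, so we may assume that there is a closed
embedding $j$ of $Y$ in a manifold. By the first case, each of the two
conditions holds if and only if $j_*i_*\nu$ is pseudomeromorphic.
\end{proof}

\begin{Corollary}\label{CorPush} Suppose that $f:X\rightarrow Y$ is
holomorphic, $\nu\in\PM(X)$ and $f$ is proper on the support of $\nu$. Then
$f_*\nu\in\PM(Y)$. Thus a current on $Y$ is pseudomeromorphic if and only if it
is locally a finite sum of direct images of elementary currents under arbitrary
holomorphic maps.
\end{Corollary}

\begin{proof} We may assume that there is a closed embedding $j$ of $Y$ in a
manifold. Then $j_*f_*\nu$ is pseudomeromorphic by 2 of Proposition
\ref{facts}, and Theorem \ref{TheoremEmb} applies.
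\end{proof}

\begin{Theorem}\label{TheoremIm} Suppose that $f:X\rightarrow Y$ is a proper
holomorphic map. Then $f_*\PM(X)$ is the set of all $\mu\in\PM(Y)$ such that
$\mu\wedge\omega=0$ for every local holomorphic form $\omega$ on $Y$ with
$f^*\omega=0$. In particular, $f_*\PM(X)=\PM(Y)$ if $f$ is surjective.
\end{Theorem}

\begin{proof} One inclusion follows from Corollary \ref{CorPush} and the
projection formula. For the other, a partition of unity reduces us to the case
where $\mu$ has compact support and there is a closed embedding $j$ of $Y$ in a
manifold. Lemma \ref{Lemmaforms}, applied to $jf$ and $j_*\mu$, gives
$\nu\in\PM(X)$ with $f_*\nu=\mu$. We can make the support of $\nu$ compact by
multiplying by the pull back of a cut off function, so the local solutions can
be added.

If $f$ is surjective, then by Sard's theorem a dense set of points of
$Y_{\rm reg}$ are images of points where a resolution of $X$ maps submersively
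to $Y$. Thus $f^*\omega=0$ implies that $\omega=0$.
\end{proof}

\begin{Corollary}\label{CorDual} Suppose that $X$ is a closed subspace of
dimension $n$ of a manifold $Y$ of dimension $N$. Let $\tilde\Omega^d_X$ be the
quotient of $\Omega^d_Y$ by the forms whose pull back to $X_{\rm reg}$ is zero.
Then there are isomorphisms
$$
\PM_X^{n-d,l}\cong
{\mathcal Hom}_{\cO_Y}(\tilde\Omega^d_X,\PM_Y^{N,N-n+l}),\qquad
{\mathcal H}^l(\PM_X^{n-d,\bullet},\dbar)\cong
{\mathcal Ext}^{N-n+l}_{\cO_Y}(\tilde\Omega^d_X,\Omega^N_Y).
$$
In particular, $\PM_X^{n,\bullet}[n]$ represents the dualizing complex
$R{\mathcal Hom}_{\cO_Y}(\cO_X,\Omega^N_Y[N])$ of $X$.
\end{Corollary}

\begin{proof} The first isomorphism sends $\nu$ to
$\omega\mapsto(i_*\nu)\wedge\omega$. It is surjective by 5 of Proposition
\ref{facts} and Lemma \ref{Lemmaforms}. The other statements follow once we
know that $\PM_Y^{N,\bullet}$ is a resolution of $\Omega^N_Y$ with injective
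stalks. This concerns only the manifold $Y$, and we do not claim it as new (see
\cite{AW3} for the theory on manifolds), but we give the short argument.

Theorem \ref{TheoremLift} with $f={\rm id}$ shows that every local homomorphism
from a coherent ideal to $\cP_Y$ extends to $\cO_Y$. So the stalks are
injective by Baer's criterion. For exactness we may work near $0\in\CC^N$. Let
$K$ be the Bochner--Martinelli form of bidegree $(N,N-1)$, so that $\dbar K$ is
the Dirac current at $0$. It is pseudomeromorphic, since on the blow up of $0$
it is locally a smooth form divided by an equation of the exceptional divisor.
Let $\Sigma:\CC^N\times\CC^N\rightarrow\CC^N$ be addition. If $\mu$ is
pseudomeromorphic with compact support and $\dbar\mu=0$ near $0$, then
$$
\mu=\dbar\Sigma_*(K\otimes\mu)\pm\Sigma_*(K\otimes\dbar\mu).
$$
Here $\Sigma_*(K\otimes\mu)$ is pseudomeromorphic, and the last term is smooth
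and $\dbar$-closed near $0$. Now apply the usual Dolbeault lemma.
\end{proof}

\section{Failure of lifting for a map which is not proper}\label{Secex}

A holomorphic map which is not proper can satisfy formal relations which are
not seen by holomorphic functions on the target. They are seen by
pseudomeromorphic currents. The map below is a version of Gabri\`elov's
extension \cite{Ga} of Osgood's example \cite{O}.

\begin{Example} There exist a holomorphic map $f$ from the unit bidisc $X$ to
$\CC^4$ and a pseudomeromorphic current $\mu$ supported at $f(0)$ such that
$\mu\wedge\omega=0$ for every local holomorphic form $\omega$ with
$f^*\omega=0$, but $\mu$ is not the direct image of a pseudomeromorphic current
with compact support in $X$.
\end{Example}

For each $n\ge1$, a count of dimensions gives a nonzero homogeneous polynomial
$P_n(z_1,z_2,z_3)$ of degree $n$ such that $P_n(1,y,e^y)$ vanishes to order at
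least $n^2/2$ at $y=0$. Normalize $P_n$ so that the absolute values of its
coefficients have sum $n!$. The Schwarz lemma on the disc $|y|\le2$ shows that
$$
|P_n(1,y,e^y)|\le n!\,e^{2n}2^{-n^2/2}\quad\mbox{for }|y|\le1.
$$
Thus we have a holomorphic map on $X$,
$$
f(x,y)=\Big(x,\ xy,\ xe^y,\ \sum_{n\ge1}x^nP_n(1,y,e^y)\Big).
$$
Since $y$ and $e^y$ are algebraically independent, the kernel of
$f^*:\CC[[z_1,\ldots,z_4]]\rightarrow\CC[[x,y]]$ is generated by the divergent
series $G=z_4-\sum P_n$.

Let $\mathfrak p$ be the kernel of $f^*$ on convergent series. A prime ideal of
an analytic local ring remains prime in the completion. If $\mathfrak p$ were
nonzero, its extension would therefore equal $(G)$. Some element of
$\mathfrak p$ would then be a unit times $G$, and $G$ would converge by the
Weierstrass preparation theorem. Hence $\mathfrak p=0$.

Let $\mu$ be the pseudomeromorphic current of bidegree $(4,4)$ defined by
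$\langle\mu,\xi\rangle=(\partial\xi/\partial z_4)(0)$. It is annihilated by all
forms of positive degree, and $\mathfrak p=0$, so it satisfies the stated
condition. Suppose that $\mu=f_*\nu$, where $\nu\in\PM(X)$ has compact support.
We have $f^{-1}(0)=\{x=0\}$. Let $\nu'=\one_{\{x=0\}}\nu$. The limit formula in
4 of Proposition \ref{facts} gives $f_*\nu'=\one_{\{0\}}\mu=\mu$. Since $\nu'$
has finite order, $x^l\nu'=0$ for some $l$. The polynomial
$G_l=z_4-\sum_{n<l}P_n$ has a pull back which is divisible by $x^l$. Thus
$$
1=\langle\mu,G_l\rangle=\langle\nu',f^*G_l\rangle=0,
$$
which is a contradiction.

\end{document}
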